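\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tcN}{\tilde{\mathcal{N}}}
\newcommand{\cIC}{\mathcal{IC}}
\newcommand{\Pcohgm}{\mathsf{PCoh}^{G \times \Gm}}
\newcommand{\Fr}{\mathrm{Fr}}
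\newcommand{\GL}{\mathrm{GL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Modular Springer theory for perverse coherent sheaves]{Modular Springer theory\\ for perverse coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be the Springer resolution for a reductive group in good characteristic $p$. We show that the perverse coherent sheaves $R\pi_*\Omega^i$ decompose according to a modular Springer correspondence whose coefficient field is the ground field itself, and we find decomposition numbers of the Weyl group among the ranks of their cohomology sheaves. We also prove a decomposition theorem: the summands are coherent intersection cohomology complexes when $p$ exceeds the Coxeter number. For classical groups, this holds if and only if $p$ does not divide the order of the Weyl group.
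\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sect:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be either $\GL_n$ or a simply connected simple group not of type $A$, over an algebraically closed field $\Bbbk$ whose characteristic $p > 0$ is good for $G$. Write $W$ for the Weyl group, $h$ for the Coxeter number, and $\pi: \tcN \to \cN$ for the Springer resolution, with $\dim \cN = 2N$. For a nilpotent orbit $C$, put $d_C = \frac12 \codim C$. The category $\Pcohgm(\cN)$ of perverse coherent sheaves, whose homological structure in good characteristic was worked out in~\cite{a}, contains the complexes
\[
\cS^i = R\pi_* \Omega^i_{\tcN}, \qquad 0 \le i \le 2N.
\]
We prove three theorems about them, which together amount to a version of Springer theory with coefficients in $\Bbbk$.

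By a \emph{local system} on an orbit we mean an equivariant vector bundle on whose fiber the stabilizer acts through its component group. For $e \in C$, let $H_C$ be the space of $\Bbbk$-valued functions on the set of irreducible components of $\pi^{-1}(e)$. It is the reduction mod $p$ of a Springer representation of $W$.

\begin{thm}\label{thm:springer}
There is an injective map $D \mapsto (C_D, \cL_D)$ from simple $\Bbbk W$-modules to pairs consisting of an orbit and an irreducible local system on it, and there are decompositions
\[
\cS^i \cong \bigoplus_D (\cE^i_D)^{\oplus \dim D}
\]
in $\Pcohgm(\cN)$, with the following property. If $C = C_D$, then $\cE^i_D$ is supported on $\overline C$, and away from $\overline C \smallsetminus C$ it is isomorphic to $\Omega^{i - d_C}_C \otimes \cL_D[-d_C]$.
\end{thm}

\begin{thm}\label{thm:stalk}
Let $C$ be any orbit, and assume that one of the following holds:
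\begin{enumerate}
\item[(a)] $C$ contains a regular nilpotent element of some Levi subalgebra;
\item[(b)] $p > h$;
\item[(c)] $G$ is of type $B_n$, $C_n$ or $D_n$, and $p > n$.
\end{enumerate}
Then, near $C$, the cohomology sheaf $\cH^{d_C}(\cE^i_D)$ is the tensor product of $\Omega_C^{i-d_C}$ with a local system whose rank is the composition multiplicity $[H_C : D]$.
\end{thm}

\begin{thm}\label{thm:decomp}
Assume that $p > h$, or that $G$ is classical and $p \nmid |W|$. Then, with $C = C_D$, we have $\cE^i_D \cong \cIC(C, \Omega_C^{i-d_C} \otimes \cL_D)$ for all $D$ and $i$. On the other hand, for any $G$, if $p$ divides $|W|$, then $\cS^N$ is not a direct sum of objects of the form $\cIC(C,\cV)$.
\end{thm}

Theorem~\ref{thm:springer} holds for every good prime. The map in it is defined by reducing the intersection forms on Springer fibers mod $p$. The same recipe governs Juteau's modular Springer correspondence~\cite{ju} and the decomposition of the Springer sheaf into parity sheaves~\cite{jmw}, and one may think of the $\cE^i_D$ as coherent counterparts of those parity sheaves. The constructible theory needs the characteristic of the coefficients to differ from that of the ground field; here the two fields are equal. In the introduction to~\cite{a}, Achar asked for a connection between $\Pcohgm(\cN)$ and modular perverse sheaves. He had the Langlands dual group in mind, whereas the connection found here involves $G$ itself.

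Condition~(a) of Theorem~\ref{thm:stalk} holds for all orbits of $\GL_n$, so in every characteristic the decomposition numbers of the symmetric groups are ranks of cohomology sheaves of the $\cE^i_D$. As a by-product of Theorem~\ref{thm:springer}, we also identify the simple perverse coherent sheaves $\cIC(C_D, \cL_D)$ for all good $p$: they are shifts of Cohen--Macaulay sheaves (Corollary~\ref{cor:cm}).

Theorem~\ref{thm:decomp} is a coherent form of the decomposition theorem of Borho--MacPherson~\cite{bm}. In characteristic~$0$, statements of this kind come from Saito's theory of Hodge modules, together with Xin's description of the coherent intersection cohomology extensions of differential forms; see~\cite{li}, where that description is applied to the affine Grassmannian. Hodge modules are not available in characteristic $p$, and our argument is different. Its main task is to compute the top direct images of $\Omega^i$ along a Springer fiber. The first step is a vanishing theorem, due to Kaledin~\cite{ka} in characteristic~$0$. We prove it by the method of Deligne--Illusie~\cite{di}, using a theorem of Petrov~\cite{pe} to remove the restriction on the dimension. One group survives. In characteristic~$0$, the de Rham differential shows that it consists of topological classes, but in characteristic $p$ that argument says nothing about weights divisible by $p$. We use instead the Koszul complex of a vector field, in the manner of Carrell--Lieberman~\cite{cl}.

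That last step is the source of the hypotheses in Theorem~\ref{thm:stalk}, and we do not know whether the theorem holds for all orbits and all good primes. For the same reason, Theorem~\ref{thm:decomp} leaves open the primes $p \le h$ with $p \nmid |W|$ in the exceptional types. We expect the following, but have not proved it.

\begin{conj}
The first assertion of Theorem~\ref{thm:decomp} holds whenever $p \nmid |W|$.
\end{conj}

Sections~\ref{sect:prelim} and~\ref{sect:conical} do not involve $G$. The former collects facts about Hodge cohomology, and the latter computes the top Hodge cohomology of a conical symplectic variety. Section~\ref{sect:notation} sets up notation for nilpotent orbits, slices and the Steinberg variety. In Section~\ref{sect:forms} we apply the general results to the complexes $\cS^i$, and in Section~\ref{sect:proofs} we deduce the theorems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
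\section{Preliminaries on Hodge cohomology}
\label{sect:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $X$ is a smooth quasi-projective variety over $\Bbbk$.

%--------------------------------------------------------------------------
\subsection{Cycles and correspondences}
\label{subsect:cycles}
%--------------------------------------------------------------------------

We use the formalism of Chatzistamatiou--R\"ulling~\cite[\S\S1--3]{cr}. The groups $H^j_F(X, \Omega^i)$, for $F \subset X$ closed, have pullbacks, cup products, and pushforwards along maps that are proper on the supports, and these satisfy the projection formula. A cycle $v$ of codimension $c$ supported on $F$ has a class $\cl(v) \in H^c_F(X,\Omega^c)$, and $\cl$ is compatible with all three operations on Chow groups with supports. The class of a subvariety is nonzero at its generic point and is annihilated by its ideal. If $v$ is a $d$-dimensional cycle with projective support and $\gamma \in H^d(X,\Omega^d)$, we write $\int_v \gamma \in \Bbbk$ for the pushforward of $\gamma \cup \cl(v)$ to a point.

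Now let $f: X \to S$ be proper. A cycle $a$ of dimension $\dim X$ on $X \times_S X$ acts $\cO_S$-linearly on the sheaves $R^jf_*\Omega^i$, and composition of correspondences goes to composition of maps~\cite[\S3.2]{cr}. The action is zero away from the image of $a$ in $S$. If $a^t$ denotes the transpose of $a$, the projection formula gives
\begin{equation}\label{eqn:adjoint}
\textstyle \int_v a\gamma = \int_{a^t v} \gamma.
\end{equation}

%--------------------------------------------------------------------------
\subsection{Frobenius splitting}
%--------------------------------------------------------------------------

Let $\Fr: X \to X^{(1)}$ be the relative Frobenius map. Recall that $X$ is \emph{Frobenius split} if $\cO_{X^{(1)}} \to \Fr_*\cO_X$ has an $\cO_{X^{(1)}}$-linear retraction.

\begin{thm}[Petrov~\cite{pe}]\label{thm:petrov}
If $X$ is Frobenius split, then the de Rham complex $\Fr_*\Omega^\bullet_X$ is isomorphic to $\bigoplus_i \Omega^i_{X^{(1)}}[-i]$ in the derived category of $X^{(1)}$. \qed
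\end{thm}

In particular, the conjugate spectral sequence $H^j(X^{(1)}, \Omega^i) \Rightarrow H^{i+j}_{\mathrm{dR}}(X)$ then degenerates. There is no hypothesis on $\dim X$.

%--------------------------------------------------------------------------
\subsection{Contracting actions}
%--------------------------------------------------------------------------

An action of $\Gm$ on $X$ is \emph{contracting} if its fixed locus is projective and $\lim_{t \to 0} t \cdot x$ exists for all $x$. A form or cohomology class $\sigma$ has \emph{degree $w$} if $t^*\sigma = t^w\sigma$; a subscript $w$ denotes the degree $w$ part of a graded space. Let $X_a$ be the components of the fixed locus, and let $X_a^+$ and $X_a^-$ be the sets of points with a limit in $X_a$ as $t \to 0$ and $t \to \infty$, respectively. By~\cite{bb,he}, these are affine space bundles over $X_a$. Put
\[
n_a = \codim X_a^+ = \dim X_a^- - \dim X_a.
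\]

\begin{lem}\label{lem:bb}
For a contracting action, $H^j(X,\Omega^i)$ is zero in negative degrees, and
\[
\dim H^j(X,\Omega^i)_0 \le \sum_a \dim H^{j-n_a}(X_a, \Omega^{i-n_a}).
\]
If $X$ is projective, then $H^j(X,\Omega^i)$ is concentrated in degree $0$.
\end{lem}
\begin{proof}
The $X_a^+$ are the strata of a filtration of $X$ by closed subsets. Hence $H^j(X,\Omega^i)$ is filtered by subquotients of the groups $H^{j-n_a}(X_a^+, \cH^{n_a}_{X_a^+}(\Omega^i_X))$, which may be computed after pushing forward along the affine map $X_a^+ \to X_a$. Write $\Omega^1_X|_{X_a} = \Omega^1_{X_a} \oplus \cP \oplus \cQ$, where $\cP$ lives in positive degrees and $\cQ$, of rank $n_a$, in negative degrees. Filter by order of pole along $X_a^+$ and by order of vanishing along $X_a$. The layers of the pushforward are
\[
\textstyle\bigwedge^i(\Omega^1_{X_a} \oplus \cP \oplus \cQ) \otimes \det \cQ^\vee \otimes (\Sym^m \cQ)^\vee \otimes \Sym^l \cP, \qquad l, m \ge 0.
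\]
They live in nonnegative degrees, only finitely many meet a given degree, and the total degree $0$ part is $\Omega^{i-n_a}_{X_a}$. This proves the first assertion. For the second, apply the first to the inverse action as well.
\end{proof}

%--------------------------------------------------------------------------
\subsection{Vector fields}
%--------------------------------------------------------------------------

Let a torus $\bT$ act on $X$, and let $\bT_1$ be its Frobenius kernel. Choose $\xi \in \Lie \bT$ whose coordinates, in a basis of cocharacters, are linearly independent over $\mathbb{F}_p$. Thus $d\chi(\xi) = 0$ only if the character $\chi$ is divisible by $p$. Let $K(\xi)$ be the complex with $\Omega^i_X$ in cohomological degree $-i$ whose differential is contraction with $\xi$. The next lemma adapts~\cite{cl} to our setting.

\begin{lem}\label{lem:koszul}
The fixed scheme $X' = X^{\bT_1}$ is smooth, and restriction of forms is a $\bT$-equivariant quasi-isomorphism $K(\xi) \to \bigoplus_i \Omega^i_{X'}[i]$.
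\end{lem}
\begin{proof}
Cover $X$ by $\bT$-stable affine open sets. On each, $\xi$ multiplies an eigenfunction of weight $\chi$ by $d\chi(\xi)$. So the zero scheme of $\xi$ is defined by the eigenfunctions whose weight is not divisible by $p$, and hence equals $X'$. Near any point we can choose \'etale coordinates $f_1, \ldots, f_r$ that are eigenfunctions. Then $\xi = \sum c_l f_l\, \partial/\partial f_l$ with $c_l \in \Bbbk$, and $X'$ is cut out by the $f_l$ with $c_l \ne 0$. The complex $K(\xi)$ is the tensor product of the Koszul complex on these $f_l$ with the exterior algebra on the remaining $df_l$. The lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hodge cohomology of conical symplectic varieties}
\label{sect:conical}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{defn}\label{defn:conical}
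A \emph{conical symplectic variety} is a smooth variety $Y$ of dimension $2d$ with a nondegenerate $2$-form, a $\Gm$-action, and an equivariant projective map to an affine variety $S$, subject to two conditions: $\Gm$ contracts $S$ to a point, and the fiber $F$ over that point has pure dimension $d$.
\end{defn}

Fix such a $Y$. The action on $Y$ is contracting, and $F$ is the union of the $Y_a^-$. Each $H^j(Y,\Omega^i)$ is a finitely generated graded $\Bbbk[S]$-module. By Grothendieck duality for $Y \to S$ and local duality on $S$,
\begin{equation}\label{eqn:duality}
H^j_F(Y,\Omega^i) \text{ is the graded dual of } H^{2d-j}(Y, \Omega^{2d-i}).
\end{equation}
The $2$-form identifies $\Omega^i$ with its dual and trivializes $\Omega^{2d}$. So, ignoring the $\Gm$-action,
\begin{equation}\label{eqn:reflect}
\Omega^i_Y \cong \Omega^{2d-i}_Y.
\end{equation}

%--------------------------------------------------------------------------
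\subsection{Classes of degree zero}
%--------------------------------------------------------------------------

Let $V$ be the $\Bbbk$-vector space with basis the irreducible components of $F$, and let $H = V^*$. Intersection numbers in $Y$, reduced mod $p$, give a symmetric form $(v,v') \mapsto v \cdot v'$ on $V$, or equivalently a map $\kappa: V \to H$. Put
\[
M = H^d(Y,\Omega^d), \qquad M' = H^d_F(Y,\Omega^d),
\]
and let $\beta: M' \to M$ be the natural map. We have maps $\cl: V \to M'$ and $\int: M \to H$, and $\int \circ\, \beta \circ \cl = \kappa$.

\begin{lem}\label{lem:degzero}
\begin{enumerate}
\item We have $H^j(Y,\Omega^i)_0 = 0$ unless $i \le d$ and $j \le d$.\label{it:dz-range}
\item The maps $\cl: V \to M'_0$ and $\int: M_0 \to H$ are isomorphisms.\label{it:dz-iso}
\item The image of $\beta$ is contained in $M_0$.\label{it:dz-beta}
\end{enumerate}
\end{lem}
\begin{proof}
We have $n_a + \dim Y_a = \dim Y_a^- \le d$, so Lemma~\ref{lem:bb} gives~\eqref{it:dz-range}. For $i = j = d$, the term indexed by $a$ in that lemma is $1$ if $\dim Y_a^- = d$, and is $0$ otherwise. Since $F$ has pure dimension $d$, such $a$ correspond to components of $F$. Thus $\dim M_0 \le \dim V$. The classes of the components have degree $0$, and they are linearly independent, as one sees at their generic points. Now~\eqref{it:dz-iso} follows from~\eqref{eqn:duality}. Finally, $M$ lives in nonnegative degrees and $M'$ in nonpositive degrees, which gives~\eqref{it:dz-beta}.
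\end{proof}

%--------------------------------------------------------------------------
\subsection{Vanishing}
%--------------------------------------------------------------------------

\begin{prop}\label{prop:vanish}
Assume that $Y$ is Frobenius split, and that $H^j(Y,\Omega^i)$ is finite-dimensional whenever $i + j > 2d$. Then
\begin{equation}\label{eqn:vanish}
H^j(Y,\Omega^i) = 0 \qquad\text{if $j > i$ or $i + j > 2d$.}
\end{equation}
\end{prop}
\begin{proof}
Fix $m > 2d$, and put $b_w = \sum_{i+j = m} \dim H^j(Y,\Omega^i)_w$. Both spectral sequences for de Rham cohomology are $\Gm$-equivariant. In the conjugate one, $\Gm$ acts on $Y^{(1)}$ through Frobenius, so degrees are multiplied by $p$. It degenerates by Theorem~\ref{thm:petrov}. Comparing it with the Hodge spectral sequence, we find that
\[
b_w = \dim H^m_{\mathrm{dR}}(Y)_{pw} \le b_{pw}.
\]
Only finitely many $b_w$ are nonzero, so $b_w = 0$ for $w \ne 0$. Also $b_0 = 0$ by Lemma~\ref{lem:degzero}\eqref{it:dz-range}. This settles the case $i + j > 2d$, and the case $j > i$ follows by~\eqref{eqn:reflect}.
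\end{proof}

%--------------------------------------------------------------------------
\subsection{The middle group}
%--------------------------------------------------------------------------

When~\eqref{eqn:vanish} holds, $M$ is the only group $H^d(Y,\Omega^i)$ that can be nonzero.

\begin{prop}\label{prop:middle}
Assume~\eqref{eqn:vanish}. Suppose that the $\Gm$-action on $Y$ extends to an action of a torus $\bT \supset \Gm$ such that the fixed points of $\bT_1$ all lie in $F$. Then $M = M_0$.
\end{prop}
\begin{proof}
Choose $\xi$ as in Lemma~\ref{lem:koszul}. The smooth scheme $Y^{\bT_1}$ is projective, so by Lemmas~\ref{lem:koszul} and~\ref{lem:bb}, the hypercohomology of $K(\xi)$ is concentrated in degree $0$ for $\Gm$. There is a $\Gm$-equivariant spectral sequence
\[
E_1^{-i,j} = H^j(Y,\Omega^i) \Rightarrow \mathbb{H}^{j-i}(Y, K(\xi)).
\]
The $r$th differential out of the position of $M$ lands in a subquotient of $H^{d-r+1}(Y,\Omega^{d-r})$. The $r$th differential into that position comes from a subquotient of $H^{d+r-1}(Y,\Omega^{d+r})$. For $r \ge 1$, both groups vanish by~\eqref{eqn:vanish}. Hence $M$ is a subquotient of $\mathbb{H}^0(Y,K(\xi))$.
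\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation for reductive groups}
\label{sect:notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%--------------------------------------------------------------------------
\subsection{Nilpotent orbits}
%--------------------------------------------------------------------------

From now on, $G$ is as in Section~\ref{sect:intro}. For the facts recalled here, see~\cite{ja}. The Lie algebra $\fg$ has a nondegenerate invariant form $\la\,,\ra$, and orbit maps in $\cN$ are separable. The form identifies $\tcN$ with the cotangent bundle of the flag variety $\cB$, and $\pi$ with the moment map. We let $z \in \Gm$ scale $\cN$ and the fibers of $\tcN$ by $z^2$. For $e$ in an orbit $C$, the fiber $\pi^{-1}(e)$ has pure dimension $d_C$. The component group $A(e)$ of the centralizer $G_e$ permutes the components of this fiber. It acts through the corresponding group for the adjoint quotient, whose order is prime to $p$~\cite{ms}.

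We write $\partial C = \overline C \smallsetminus C$. The open set $U_C \subset \cN$ is the union of the orbits whose closure contains $C$.

%--------------------------------------------------------------------------
\subsection{Perverse coherent sheaves}
\label{subsect:pcoh}
%--------------------------------------------------------------------------

A bounded complex $\cF$ of $(G \times \Gm)$-equivariant coherent sheaves on $\cN$ is \emph{perverse} if, for each orbit $C$, we have on $U_C$
\[
\cH^j(\cF) = 0 \text{ for $j > d_C$}, \qquad \cH^j_C(\cF) = 0 \text{ for $j < d_C$}.
\]
Here $\cH^j_C$ denotes local cohomology. The duality functor $\D = R\mathcal{H}om({-},\cO_\cN)$ exchanges the two conditions~\cite{ab,a}. For perverse $\cF$, we will study the natural map of sheaves on $U_C$
\[
\beta_C: \cH^{d_C}_C(\cF) \to \cH^{d_C}(\cF).
\]
If $\cV$ is an equivariant vector bundle on $C$, not necessarily irreducible, then $\cIC(C,\cV)$ is the unique perverse object that restricts to $\cV[-d_C]$ on $\cN \smallsetminus \partial C$, and for which the source and target of $\beta_{C'}$ vanish for all orbits $C' \subset \partial C$; see~\cite[\S4]{ab}.

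%--------------------------------------------------------------------------
\subsection{Slices}
\label{subsect:slice}
%--------------------------------------------------------------------------

Fix $e \in C$, and put $d = d_C$. Choose a Levi subgroup $L$ such that $e$ is distinguished in $\fl = \Lie L$, and let $T_e$ be the identity component of its center. Let $\lambda$ be a cocharacter of the derived group of $L$ associated to $e$. It defines a grading $\fg = \bigoplus \fg(j)$ with $e \in \fg(2)$. The centralizer $\fz_e$ lies in $\fg({\ge}0)$, and $[\fg,e] = \fz_e^\perp$ contains $\fg({>}0)$. Choose a graded $T_e$-stable complement $\fv$ to $[\fg,e]$ in $\fg$, and put
\[
S = (e + \fv) \cap \cN, \qquad Y = \pi^{-1}(S), \qquad \fm = \fv^\perp.
\]
Then $\fg = \fm \oplus \fz_e$, and $x \mapsto [x,e]$ identifies $\fm$ with the tangent space of $C$ at $e$.

We let $\Gm$ act on $S$ and $Y$ through the map $t \mapsto (\lambda(t)^{-1}, t)$ to $G \times \Gm$. This action has weight $2 - j \ge 2$ on $\fv(j)$, so it contracts $S$ to $e$. The action map $G \times (e + \fv) \to \fg$ is smooth at $(1,e)$, hence everywhere. So $G \times S \to \cN$ is smooth with image $U_C$, the preimage of $C$ is $G \times \{e\}$, and $Y$ is smooth of dimension $2d$. The pullback of an equivariant sheaf $\cF$ to $G \times S$ is $\cO_G \boxtimes \cF|_S$. It follows that $\cF \mapsto \cF|_S$ is exact and faithful on equivariant sheaves on $U_C$, and takes $\cH^j_C$ to local cohomology at $e$.

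\begin{lem}\label{lem:slice}
The variety $Y$ is a Frobenius split conical symplectic variety, and
\begin{equation}\label{eqn:split}
\Omega^1_{\tcN}|_Y \cong \Omega^1_Y \oplus (\fm^* \otimes \cO_Y).
\end{equation}
\end{lem}
\begin{proof}
Let $y \in Y$. Since $\pi$ is the moment map, $T_yY$ is the symplectic orthogonal of $\fm \cdot y$. The symplectic form pulls back to the form $(x,x') \mapsto \pm\la \pi(y), [x,x'] \ra$ on $\fm$. This is nondegenerate if $\pi(y) = e$, and hence for all $y$, by the contracting action. Therefore $T\tcN|_Y = TY \oplus (\fm \otimes \cO_Y)$, and the form is nondegenerate on $Y$.

By~\cite{klt}, $\tcN$ is Frobenius split. Choose a smooth locally closed subvariety $G' \subset G$ through $1$ with tangent space $\fm$. Then $G' \times S \to \cN$ is \'etale on a neighborhood of $(1,e)$, and the splitting pulls back to the preimage of that neighborhood in $G' \times Y$. Given a local function on $Y$, pull it back along the projection, apply the splitting, and restrict to $\{1\} \times Y$. This defines a splitting of $Y$ over a neighborhood of $e$ in $S$. Thus, evaluation at $1$ is a map of finitely generated graded $\Bbbk[S^{(1)}]$-modules
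\[
\Hom(\Fr_*\cO_Y, \cO_{Y^{(1)}}) \to \Gamma(Y^{(1)}, \cO)
\]
that is surjective at the vertex. It is therefore surjective.
\end{proof}

We use the notation $F$, $M$, $M'$, $\beta$, $\kappa$ of Section~\ref{sect:conical} for this $Y$, and write $V_C$ and $H_C$ for $V$ and $H$.

%--------------------------------------------------------------------------
\subsection{The convolution algebra}
\label{subsect:conv}
%--------------------------------------------------------------------------

The Steinberg variety $Z = \tcN \times_\cN \tcN$ has $|W|$ irreducible components, all of dimension $2N$. Let $\cA$ be their $\Bbbk$-span, with the composition of correspondences as product. For a simple reflection $s$, let $\tcN_s$ be the cotangent bundle of the corresponding partial flag variety. There is a smooth divisor $\iota_s: E_s \hookrightarrow \tcN$ with a $\mathbb{P}^1$-bundle map $q_s: E_s \to \tcN_s$ over $\cN$, and $Z_s = E_s \times_{\tcN_s} E_s$ is a component of $Z$.

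There is an algebra isomorphism $\Bbbk W \cong \cA$ with $s \mapsto 1 + [Z_s]$. This is the construction of~\cite{kl} and~\cite[\S3.4]{cg}, carried out with Chow groups. In outline, one takes the closure of the graph of $w \in W$ in Grothendieck's smooth deformation of $\tcN$ over $\ft$, and specializes it to $0 \in \ft$. Specialization commutes with composition of correspondences over any field~\cite{fu}. The resulting cycle is the component labelled by $w$, with multiplicity $1$, plus components lower in the Bruhat order, so these cycles form a basis.

The algebra $\cA$ acts on $V_C$, commuting with $A(e)$. It acts on $H_C$ by $(a\phi)(v) = \phi(a^tv)$. For a closed union of orbits $\Sigma$, the components of $Z$ lying over $\Sigma$ span a two-sided ideal $\cA_\Sigma$, stable under transposition. It acts by zero on $V_C$ and $H_C$ if $C \not\subset \Sigma$. The part of $Z$ over $C$ is $G \times^{G_e} (F \times F)$. So base change along $G \times S \to \cN$ gives a surjection
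\[
r: \cA_{\overline C} \to (V_C \otimes V_C)^{A(e)}
\]
with kernel $\cA_{\partial C}$. As in~\cite[\S3.5]{cg}, for $a \in \cA$, $b \in \cA_{\overline C}$ and $v \in V_C$, we have
\begin{equation}\label{eqn:cell}
r(ab) = (a \otimes 1)\,r(b), \qquad\text{and}\qquad
bv = \sum_l (v'_l \cdot v)\, v_l \quad\text{if } r(b) = \sum_l v_l \otimes v'_l.
\end{equation}

For a simple $\cA$-module $D$, choose a primitive idempotent $\epsilon_D$ with $\epsilon_D D \ne 0$. Then $\dim \epsilon_D H_C = [H_C : D]$. Since $\epsilon_D \cA \epsilon_D$ is local, $\epsilon_D$ lies in a sum of ideals only if it lies in one of them. So there is a unique orbit $C_D$ such that $\epsilon_D \in \cA_{\overline{C_D}} \smallsetminus \cA_{\partial C_D}$. Let $\cL_D$ be the local system on $C_D$ with fiber $\epsilon_D H_{C_D}$.

\begin{lem}\label{lem:corresp}
\begin{enumerate}
\item Each $\cL_D$ is irreducible, and the map $D \mapsto (C_D, \cL_D)$ is injective.\label{it:c-inj}
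\item Suppose $p \nmid |W|$. For every orbit $C$, the map $\kappa: V_C \to H_C$ is bijective, and $\epsilon_D H_C = 0$ unless $C = C_D$.\label{it:c-ss}
\end{enumerate}
\end{lem}
\begin{proof}
\eqref{it:c-inj} Let $C = C_D$ and $\epsilon = \epsilon_D$. If $\epsilon H_C = 0$, then $\epsilon^t V_C = 0$. By~\eqref{eqn:cell}, $r(\epsilon^t) = r(\epsilon^t\epsilon^t) = 0$, which contradicts $\epsilon \notin \cA_{\partial C}$. So $\epsilon H_C \ne 0$.

By~\eqref{eqn:cell} again, an element $b \in \cA_{\overline C}$ acts on $H_C$ by $\phi \mapsto \sum \phi(v'_l)\kappa(v_l)$. As $V_C$ is a semisimple $A(e)$-module, the image of $\cA_{\overline C}$ in $\End(H_C)$ is $\Hom_{A(e)}(H_C, \kappa(V_C))$. In particular, $\epsilon H_C \subset \kappa(V_C)$, and $\End_{A(e)}(\epsilon H_C)$ is a quotient of the local ring $\epsilon\cA\epsilon$. Hence $\epsilon H_C$ is irreducible. If $\epsilon' = \epsilon_{D'}$ gives the same pair, then inverse isomorphisms between $\epsilon H_C$ and $\epsilon' H_C$ come from elements of $\epsilon'\cA\epsilon$ and $\epsilon\cA\epsilon'$. Their product is a unit of $\epsilon\cA\epsilon$, so $D \cong D'$.

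\eqref{it:c-ss} Now $\cA$ is semisimple, so $\cA_{\overline C}$ is generated by a central idempotent $u$, and $u^t = u$. The image of $r$ contains the sum of the tensors $v \otimes v$ over all components $v$ of $F$. By the first formula in~\eqref{eqn:cell}, $u$ is therefore the identity on $V_C$, and so on $H_C$. By the second, $u$ kills $\ker \kappa$. Thus $\kappa$ is injective. If $\epsilon_D H_C \ne 0$, then $\epsilon_D u \ne 0$, so $\epsilon_D = \epsilon_D u \in \cA_{\overline C}$. Since $\cA_{\partial C}$ kills $H_C$, we get $C = C_D$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differential forms and perverse coherent sheaves}
\label{sect:forms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the notation of Section~\ref{subsect:slice}. By~\eqref{eqn:split} and flat base change,
\begin{equation}\label{eqn:restrict}
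\cS^i|_S \cong \bigoplus_{a = 0}^{2N - 2d} \textstyle\bigwedge^a \fm^* \otimes R\Gamma(Y, \Omega^{i-a}_Y).
\end{equation}

\begin{lem}\label{lem:perv}
Each $\cS^i$ is perverse, and $\D\cS^i \cong \cS^i$ up to a twist by a character of $\Gm$.
\end{lem}
\begin{proof}
We have $\pi^!\cO_\cN \cong \cO_{\tcN}$ up to such a twist; see~\cite[\S5]{a}. The second claim follows, because the symplectic form identifies $\Omega^i$ with its dual. The fibers of $\pi$ over $U_C$ have dimension at most $d_C$, which gives the first condition for perversity. The other one follows by duality.
\end{proof}

\begin{prop}\label{prop:slice-vanish}
For every orbit $C$, the variety $Y$ satisfies~\eqref{eqn:vanish}. In particular, $\cH^j(\cS^i) = 0$ for $j > i$.
\end{prop}
\begin{proof}
We use descending induction on the closure order. Assume the claim for all orbits in $U_C \smallsetminus C$. By~\eqref{eqn:restrict} for those orbits, $\cH^j(\cS^i)$ vanishes on $U_C \smallsetminus C$ whenever $i + j > 2N$. By~\eqref{eqn:restrict} for $C$, the module $H^j(Y,\Omega^b)$ is a direct summand of $\cH^j(\cS^{b + 2N - 2d})|_S$. If $b + j > 2d$, it is therefore supported at $e$, and so finite-dimensional. Now Lemma~\ref{lem:slice} and Proposition~\ref{prop:vanish} apply. The last assertion is the case $e = 0$, where $Y = \tcN$.
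\end{proof}

Thus $H^d(Y,\Omega^b) = 0$ for $b \ne d$. By~\eqref{eqn:duality}, the same holds for $H^d_F(Y,\Omega^b)$. So by~\eqref{eqn:restrict}, the restriction to $S$ of the map $\beta_C$ for $\cS^i$ is
\begin{equation}\label{eqn:beta}
\mathrm{id} \otimes \beta: \textstyle\bigwedge^{i-d}\fm^* \otimes M' \to \bigwedge^{i-d}\fm^* \otimes M.
\end{equation}

By Section~\ref{subsect:cycles}, $\cA$ acts on the sheaves $\cH^j(\cS^i)$. We next lift this action, modulo nilpotents, to the complexes themselves.

\begin{lem}\label{lem:lift}
There are decompositions $\cS^i \cong \bigoplus_D (\cE^i_D)^{\oplus \dim D}$ in $\Pcohgm(\cN)$ such that $\cH^j(\cE^i_D) = \epsilon_D \cH^j(\cS^i)$ for all $j$. The action of $\cA$ on cohomology sheaves is equivariant, and it commutes with multiplication by forms pulled back from $\fg$.
\end{lem}
\begin{proof}
The correspondence $[Z_s]$ acts as $\iota_{s*}q_s^*q_{s*}\iota_s^*$. Each of the four factors comes from a morphism in the equivariant derived category. The pullbacks are maps of sheaves. The map $q_{s*}$ is the trace $Rq_{s*}\Omega^i_{E_s} \to \Omega^{i-1}_{\tcN_s}[-1]$ for a $\mathbb{P}^1$-bundle. The map $\iota_{s*}$ is the connecting map $\Omega^{i-1}_{E_s}[-1] \to \Omega^i_{\tcN}$ of the residue sequence. Pushing forward to $\cN$ and composing, we obtain $\theta_s^i \in \End(\cS^i)$ inducing the action of $[Z_s]$. All four maps are maps over $\cN$, so they commute with forms from $\fg$ by the projection formula. Since the $[Z_s]$ generate $\cA$, this proves the last sentence of the lemma.

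Let $\tilde\cA \subset \cA \times \prod_i \End(\cS^i)$ be the subalgebra generated by the elements $([Z_s], (\theta^i_s)_i)$. It surjects onto $\cA$. Elements of the kernel induce zero on all cohomology sheaves of the bounded complexes $\cS^i$, so the kernel is a nilpotent ideal. Hence idempotents, orthogonal decompositions and conjugacy lift from $\cA$ to $\tilde\cA$. In $\cA$, the identity is a sum of orthogonal primitive idempotents, of which $\dim D$ are conjugate to $\epsilon_D$. Define $\cE^i_D$ to be the image of a lift of $\epsilon_D$ acting on $\cS^i$.
\end{proof}

In particular, $\cA$ acts on $M = \cH^d(\cS^d)|_S$ by homogeneous $\Bbbk[S]$-linear maps of degree $0$.

\begin{lem}\label{lem:wedge}
Let $\epsilon \in \cA$ be an idempotent with $\epsilon M \subset M_0$, and let $\cL$ be the local system on $C$ with fiber $\epsilon H_C$. Then $\epsilon\cH^d(\cS^i)|_{U_C} \cong \Omega^{i-d}_C \otimes \cL$ for all $i$.
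\end{lem}
\begin{proof}
First let $i = d$. The submodule $\epsilon M$ lives in a single degree, so it is killed by the maximal ideal of $e$. Thus $\epsilon\cH^d(\cS^d)|_{U_C}$ is an equivariant vector bundle on $C$ with fiber $\epsilon M$. Integration over the components of $F$, regarded as cycles in $\tcN$, defines a map from the fiber of $\cH^d(\cS^d)$ at $e$ to $H_C$. This map is equivariant for the stabilizer of $e$, and it is $\cA$-linear by~\eqref{eqn:adjoint}. By the projection formula for $Y \hookrightarrow \tcN$, it is induced by $\int: M \to H_C$. Lemma~\ref{lem:degzero}\eqref{it:dz-iso} now shows that it identifies $\epsilon M$ with $\epsilon H_C$.

For $i < d$, both sides vanish. For $i = d + a$, consider the equivariant $\cA$-linear map
\[
\mu: \textstyle\bigwedge^a \fg^* \otimes \cH^d(\cS^d) \to \cH^d(\cS^{d+a})
\]
given by multiplication with constant forms on $\fg$. Let $f \in \fg^*$. Under~\eqref{eqn:split}, the component of $\pi^*df$ in $\fm^*$ at a point over $z \in S$ is $x \mapsto f([x,z])$. Its component in $\Omega^1_Y$ contributes nothing to $\mu$, since $H^d(Y,\Omega^b) = 0$ for $b > d$. So $\mu|_S: \bigwedge^a\fg^* \otimes M \to \bigwedge^a\fm^* \otimes M$ is induced by a matrix of functions on $S$. Its value at $e$ is the $a$th exterior power of the restriction map $\fg^* \to T_e^*C \cong \fm^*$.

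By Nakayama's lemma, $\mu$ is surjective on $U_C$, and hence so is the map $\bigwedge^a\fg^* \otimes \cL \to \epsilon\cH^d(\cS^{d+a})$ that it induces. Functions act on $\epsilon M$ through their values at $e$. So the kernel of the latter map equals that of $\bigwedge^a \fg^* \otimes \cL \to \Omega^a_C \otimes \cL$.
\end{proof}

\begin{prop}\label{prop:tame}
Under any of the conditions \textup{(a)}, \textup{(b)}, \textup{(c)} of Theorem~\ref{thm:stalk}, we have $M = M_0$.
\end{prop}
\begin{proof}
Let $\bT = T_e \times \Gm$. By Propositions~\ref{prop:slice-vanish} and~\ref{prop:middle}, it is enough to show that $e$ is the only point of $S$ fixed by $\bT_1$. The fixed subspace $\fv^{\bT_1}$ is the sum of the weight spaces $(\chi, w)$ for which both $\chi$ and $w$ are divisible by $p$.

We claim that $\fv^{\bT_1} \subset \fl$. Let $\Lambda$ be the weight lattice of a maximal torus of $L$, and let $\Phi_L \subset \Phi$ be the root systems of $L$ and $G$. The character group of $T_e$ is $\Lambda/\Z\Phi_L$ modulo torsion. Suppose that a root $\alpha \notin \Phi_L$ restricted to a character of $T_e$ divisible by $p$. Since this character is nonzero, $\Lambda/(\Z\Phi_L + \Z\alpha)$ would have $p$-torsion. But $\Lambda/\Z\Phi$ has none, by our choice of $G$, and $\Z\Phi/(\Z\Phi_L + \Z\alpha)$ has none because $p$ is good~\cite[I.4]{ss}. This proves the claim.

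(a) We may take $e$ to be regular in $\fl$. Then every nilpotent element of $\fl$ lies in $\overline C$, and $S \cap \overline C = \{e\}$.

In the other two cases, $p$ is odd, and we show that no weight $w$ of $\Gm$ on $\fv \cap \fl$ is divisible by $p$. These weights are even, because $e$ is distinguished in $\fl$.

(b) The weights of $\lambda$ on $\fl$ are at least $-2(h-1)$. So $2 \le w \le 2h < 2p$.

(c) For $j \ge 0$, we have $\dim (\fv \cap \fl)(-j) = \dim \fl(j) - \dim \fl(j+2)$. Hence the numbers $w - 2$ are the highest weights of the complex $\mathfrak{sl}_2$-module with the same character as $\fl$. Write $P_a$ for the simple $\mathfrak{sl}_2$-module of dimension $a$. The algebra $\fl$ is a sum of algebras $\mathfrak{gl}_k$ with $k \le n$ and at most one orthogonal or symplectic algebra. In the latter, $e$ has distinct Jordan blocks $a_1, a_2, \ldots$ of the same parity, with sum at most $2n+1$. There are three kinds of terms:
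\begin{itemize}
\item $P_k \otimes P_k$, which gives $w \le 2k < 2p$;
\item $P_{a_l} \otimes P_{a_m}$ with $l < m$, which gives $w \le a_l + a_m < 2p$;
\item $\bigwedge^2 P_{a_l}$ with $a_l$ odd, or $\Sym^2 P_{a_l}$ with $a_l$ even, which gives $4 \mid w$ and $w \le 4n < 4p$.
\end{itemize}
In no case does $p$ divide $w$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}
\label{sect:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm:springer}]
The injective map is that of Lemma~\ref{lem:corresp}\eqref{it:c-inj}, and the decompositions are those of Lemma~\ref{lem:lift}. Let $C = C_D$ and $d = d_C$. Since $\epsilon_D \in \cA_{\overline C}$, it acts by zero on $\cH^j(\cS^i)$ away from $\overline C$. So $\cE^i_D$ is supported on $\overline C$.

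On $U_C$, this complex is supported on $C$, so its cohomology sheaves agree with its local cohomology sheaves along $C$. By perversity, it is concentrated in cohomological degree $d$ there, and its map $\beta_C$ is an isomorphism. Taking $i = d$ in~\eqref{eqn:beta}, we see that $\epsilon_D M \subset \beta(M')$. By Lemma~\ref{lem:degzero}\eqref{it:dz-beta}, $\epsilon_D M \subset M_0$. Lemma~\ref{lem:wedge} now identifies $\cH^d(\cE^i_D)|_{U_C}$ with $\Omega^{i-d}_C \otimes \cL_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stalk}]
By Proposition~\ref{prop:tame}, Lemma~\ref{lem:wedge} applies to every idempotent. For $\epsilon_D$, the local system in that lemma has rank $\dim \epsilon_D H_C = [H_C : D]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Under the hypotheses of the first assertion, $p \nmid |W|$, and every orbit $C'$ satisfies one of the conditions of Theorem~\ref{thm:stalk}. For the slice to $C'$, we therefore have $M = M_0$, and by duality $M' = M'_0$. By Lemma~\ref{lem:degzero}\eqref{it:dz-iso}, $\beta$ is identified with $\kappa$, which is bijective by Lemma~\ref{lem:corresp}\eqref{it:c-ss}. In view of~\eqref{eqn:beta}, the map $\beta_{C'}$ is an isomorphism for $\cS^i$, and hence for its summand $\cE^i_D$.

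Now suppose $C' \subset \partial C_D$. The target of $\beta_{C'}$ for $\cE^i_D$ vanishes, by Theorem~\ref{thm:stalk} and Lemma~\ref{lem:corresp}\eqref{it:c-ss}. So the source vanishes too. Together with Theorem~\ref{thm:springer}, this is the characterization of $\cIC$ recalled in Section~\ref{subsect:pcoh}.

For the second assertion, note that $\beta_{\{0\}}$ is an isomorphism for every object $\cIC(C,\cV)$: it is the identity if $C = \{0\}$, and a map between zero sheaves otherwise. For $e = 0$, we have $F = \cB$, and the self-intersection of $\cB$ in its cotangent bundle is $(-1)^N|W|$. If $p$ divides $|W|$, then $\kappa = 0$. By Lemma~\ref{lem:degzero}, $\beta$ then kills the nonzero class $\cl(\cB)$. So $\beta_{\{0\}}$ is not an isomorphism for $\cS^N$.
\end{proof}

We conclude with two consequences. In characteristic~$0$, the last statement of the first one is due to Hinich~\cite{hi} and Panyushev~\cite{pa}.

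\begin{cor}\label{cor:cm}
Let $p$ be any good prime, and let $C = C_D$. Then $\Gamma(C, \cL_D)$ is a Cohen--Macaulay $\Bbbk[\cN]$-module. If $\cM$ is the corresponding sheaf, then
\[
\cE^{d_C}_D \cong \cIC(C,\cL_D) \cong \cM[-d_C].
\]
If $p \nmid |W|$, the normalization of every nilpotent orbit closure is Cohen--Macaulay.
\end{cor}
\begin{proof}
Put $d = d_C$. We claim that any direct summand $\cF$ of $\cS^d$ supported on $\overline C$ is concentrated in cohomological degree $d$. It has no cohomology above $d$, by Proposition~\ref{prop:slice-vanish}. Let $\cH^j(\cF)$ be its lowest nonzero cohomology sheaf, and let $C'$ be an orbit that is open in the support of this sheaf. Then $\cH^j_{C'}(\cF) \ne 0$ on $U_{C'}$, so $j \ge d_{C'} \ge d$. This proves the claim.

By Lemma~\ref{lem:perv}, the claim applies to both $\cE^d_D$ and $\D\cE^d_D$. Thus $\cE^d_D = \cM[-d]$ for a sheaf $\cM$ such that $\mathcal{E}xt^j(\cM,\cO_\cN) = 0$ for $j \ne 2d$. That is, $\cM$ is Cohen--Macaulay. Along an orbit $C' \subset \partial C$ it has depth $2(d_{C'} - d) \ge 2$. Hence its global sections are $\Gamma(C,\cL_D)$, and the source and target of $\beta_{C'}$ vanish.

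If $p \nmid |W|$, Lemma~\ref{lem:corresp}\eqref{it:c-ss} shows that, for any orbit $C$, the $A(e)$-module $H_C$ is a sum of fibers of various $\cL_D$ with $C_D = C$. The trivial representation occurs in $H_C$, so one of these local systems is trivial. Finally, $\Gamma(C,\cO_C)$ is the coordinate ring of the normalization of $\overline C$.
\end{proof}

\begin{cor}
Assume that $p > h$, or that $G$ is classical and $p \nmid |W|$. Then every differential form on the regular nilpotent orbit extends to $\tcN$.
\end{cor}
\begin{proof}
Let $\partial$ be the complement of the regular orbit. It suffices to show that the map $\cH^1_\partial(\cS^i) \to \cH^1(\cS^i)$ is injective, and this can be checked on each summand $\cE^i_D$. If $C_D \subset \partial$, the map is an isomorphism. If $C_D$ is the regular orbit, then by Theorem~\ref{thm:decomp}, the local cohomology of $\cE^i_D$ along each orbit $C' \subset \partial$ vanishes in degrees${}\le d_{C'}$. Since $d_{C'} \ge 1$, we get $\cH^1_\partial(\cE^i_D) = 0$.
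\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
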